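# Entanglement purification at hashing yields with polylogarithmically many qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper presents a purification protocol that attains the yield of hashing while storing exponentially fewer qubits. Block protocols, including the noise guessing protocol PGRAND, hold on the order of $\gamma^{-2}$ pairs to come within $\gamma$ of their asymptotic yield. The present protocol processes the pairs as a stream, uses two-way communication, and needs $O(\log^6(1/\gamma\varepsilon))$ qubits per party for output error $\varepsilon$. It also attains the higher yields obtained by combining hashing with recurrence steps. With a larger power of the logarithm, its decoding runs in nearly linear time. For low-noise Werner states, every one-way protocol is shown to need $\Omega(1/\gamma)$ qubits, and a streaming version of PGRAND meets this bound up to a logarithm.

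## 1 Introduction

Quantum networks run on shared Bell pairs, and the pairs that a physical link delivers are noisy. Purification turns many noisy pairs into fewer good ones by local operations and classical communication (LOCC). A node can store only a limited number of qubits, so the memory of a protocol matters along with its yield and fidelity.

Recurrence protocols [1, 3] act on few pairs and have low yields. Hashing and breeding [1, 2] have high yields, which two-way communication raises further [4], but they act on large ensembles. Roque, Cruz, Monteiro and Coutinho [5] reduced the ensemble substantially with PGRAND, which tests error patterns in order of likelihood. Little more can be gained from better one-way block codes. Mao and Fang [6] recently determined their optimal performance at low noise through third order, and a gap $\gamma$ to the hashing yield requires blocks of $\Omega(\gamma^{-2})$ pairs.

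Small memories have been reached for other goals. Pattison et al. [7] and Gu et al. [8] obtain a constant yield, the latter with $(\log 1/\varepsilon)^{3/2}$ qubits, but with no guarantee of approaching the hashing yield. Convolutional distillation [9] processes pairs online. For pure states, Blume-Kohout, Croke and Gottesman [10] attain the optimal yield with logarithmic memory. Classically, the redundancy of compression can decay exponentially with the delay when the encoder sees the source [11], and interaction lets hashing adapt to the actual noise [12]. In purification, however, neither party sees the errors, and each parity of them costs a whole pair.

This work introduces a streaming protocol with the following properties:

i) from $n$ pairs it loses only $O(\log^6(n/\varepsilon))$ in total, on average, relative to the asymptotic yield;

ii) it stores only $O(\log^6(n/\varepsilon))$ qubits, which is optimal up to the power of the logarithm when $\varepsilon\le 1/n$;

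iii) it applies to hashing and to its two-way improvements;

iv) with a larger power, it needs polylogarithmic computation per pair.

The main idea is to distill multiplication triples from the unknown errors themselves. With them, the parties evaluate an arithmetic code on errors they cannot see, so that every pair spent reveals an almost uniform bit. The triples are due to Beaver [13]. Obtaining such correlations from noise goes back to Crépeau and Kilian [14], and testing one triple against another is standard in secure computation [15]. The fast decoder uses the recursion of Peres [16], and the one-way version adapts Viterbi's argument [17].

Section 2 fixes the model. Section 3 describes the protocol and proves the main result. Section 4 compares it with other approaches and states lower bounds. Section 5 gives the one-way version, and Section 6 concludes.

## 2 Background

### 2.1 Noise modeling

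Logarithms are in base 2, and $h$ is the binary entropy. A pair with *label* $e=(x,z)\in\mathbb F_2^2$ is in the state $(I\otimes X^xZ^z)|\phi^+\rangle$. The inputs have independent labels with a known law $p$, where $\max_e p(e)>1/2$. These are the entangled Bell-diagonal states. A Werner state of fidelity $F$ has $p=(F,\frac{1-F}3,\frac{1-F}3,\frac{1-F}3)$.

The *surprisal* of an outcome is minus the logarithm of its probability. For one label it has mean $H$ and variance $V$. Local operations are noiseless.

### 2.2 Breeding

Three standard facts are used [1, 2].

- A bilocal Clifford operation $U\otimes U^*$ acts linearly on the labels.
- Measuring both halves of a pair in the $Z$ basis reveals its $x$ and destroys the pair.
- By spending one perfect pair, the parties can learn any parity of the stored labels without changing them. This is called *opening* the parity.

A pair whose label is known is made perfect by a Pauli correction.

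### 2.3 Streaming protocols

The $n$ inputs arrive one at a time. After each arrival the parties perform LOCC and may release pairs, which they never touch again. A protocol has *memory* $m$ if each party holds at most $m$ unreleased qubits at any time. At most $m$ pairs are released per arrival, and $K\le n$ in total.

The *error* is the probability that the released pairs fail the projective test onto $|\phi^+\rangle^{\otimes K}$. The yield is $\mathbb E K/n$.

### 2.4 Schemes and their yields

A *scheme* is a finite rooted tree along which *units*, consisting of a bounded number of pairs, travel. Each input enters at the root as a unit. There are four kinds of node, each with a value.

- A *merge node* joins $g$ units into one. Its value is that of its child divided by $g$.
- A *local node* applies a bilocal Clifford operation, measures or discards some pairs, and branches on the measured labels. Its value is the expected value of the child.
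- A *query node* learns one parity of the unit, of law Bernoulli$(q)$, and branches on it. Its value is the expected value of the child minus $h(q)$.
- At a *leaf* all remaining labels are known. Its value is the number of remaining pairs.

The value $Y$ of the root is the usual asymptotic yield, in which each query is charged its entropy. Querying $x$ and then $z$ gives the hashing yield $Y=1-H$.

## 3 Proposed Protocol

### 3.1 Protocol overview

Fix a scheme with $Y>0$, and let $n\ge2$ and $\varepsilon\le1/2$. Constants may depend on the scheme and on $p$. Put

$$J=\lceil3\log(n/\varepsilon)\rceil+J_0,\qquad \delta=2^{-J},\qquad N=4J^6,\qquad M=3N,$$

where $J_0$ is a large constant. A quantity is *negligible* if it is at most $n\,\mathrm{poly}(J)\,\delta$. For large $J_0$ it is then below $\varepsilon/n$.

The protocol has the following steps.

1. Purify the first $O(M)$ inputs into a *reserve* of $S=\Theta(M)$ pairs.
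2. Send each later input down the tree.
3. At each query node, keep the units in a queue of length $M$. A *decoder* opens parities of their queried bits, paying from the reserve.
4. When a unit joins a full queue, the decoder announces the bit of the oldest unit, which moves on.
5. At a leaf, correct the pairs and add them to the reserve. Release whatever exceeds $S$.

If a step cannot be carried out, the protocol stops.

It remains to construct the decoder, which solves a classical problem. It receives unknown independent Bernoulli$(q)$ bits $x_1,x_2,\dots$ and may open parities of the last $M$ of them. The cases $q\in\{0,\frac12,1\}$ are trivial, so by complementing we assume $0<q<\frac12$.

A *hidden bit* is an affine function of the $x_i$ with known coefficients. The decoder can open a hidden bit, which costs a pair. It can also *guess* hidden bits for free, and does so only when the guess has conditional probability at least $1-\delta$.

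The *record* lists the results of all openings and guesses. In the analysis a wrong guess ends the run as a failure. Laws are therefore conditional on the record, with its guesses correct.

The decoder works on batches of $N$ bits. It keeps a stock of triples and a register, both defined below, and maintains this invariant:

> Given the record, the current batch, the register and the unused triples are mutually independent. The batch has its prior law conditioned on those of its parities that have been learned.

#### 3.1.1 Multiplying hidden bits

A *triple* consists of hidden bits $(a,b,c)$ with $(a,b)$ uniform and $c=ab$. Given hidden bits $u,v$ and an unused triple, open $d=u+a$ and $g=v+b$. Then

$$uv=c+ga+db+dg \tag{1}$$

is a hidden bit [13]. The two openings are exactly uniform and independent of the batch, the register and the other unused triples. Afterwards the used triple is a known function of $(u,v)$.

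Any Boolean circuit can thus be evaluated on hidden bits, with one triple per AND gate and only uniform openings.

#### 3.1.2 Reading a biased bit

The *register* is an integer $R$ whose binary digits are hidden bits. It is uniform on a known interval $I$ with $2^{3J}\le|I|<2^{3J+1}$. To *append a digit*, take an unused triple, open $b$, and replace $R$ by $2R+a$. This doubles $|I|$.

Let $y$ be a Bernoulli$(r)$ hidden bit, independent of the register and the unused triples, with $\delta\le r\le\frac12$. Put $w_1=\lfloor r2^{2J}\rfloor$ and $w_0=2^{2J}-w_1$. To *read* $y$, compute

$$U=y\,w_0+\Big\lfloor \frac{(R-\min I)\,w_y}{|I|}\Big\rfloor\in\{0,\dots,2^{2J}-1\}$$

by a circuit, and open its $2J$ digits.

A value of $U$ fixes $y$ and confines $R$ to a subinterval whose size is within 1 of $|I|/w_y$. Both $w_y$ and $|I|/w_y$ are at least $2^J$. Hence every value has probability

$$\frac{\Pr(y)}{w_y}(1\pm\delta)=2^{-2J}(1\pm3\delta). \tag{2}$$

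The observed event is a condition on $y$ intersected with a condition on $R$, so the invariant is preserved. The new interval has size between $2^J$ and $2^{2J+1}$. Finish by appending between $J-1$ and $2J$ digits to restore its size.

The circuit is small. The difference $D=R-\min I$ is computed modulo $2^{3J+1}$ from the last $3J+1$ digits. Since $D|I|<2^{7J}$,

$$\lfloor Dw_y/|I|\rfloor=\lfloor D\mu_y/2^{7J}\rfloor,\qquad \mu_y=\lceil 2^{7J}w_y/|I|\rceil .$$

Only a bounded number of additions, selections and multiplications of $O(J)$-bit integers are needed. Multiplication has circuits of size $O(J\log J\log\log J)$ [18], so a read consumes $O(J\log^2J)$ triples.

#### 3.1.3 Noise guessing on a list

Consider $k\le N$ independent Bernoulli$(r)$ hidden bits of the batch, with $r\le\frac12$ after complementing. To *resolve* this list is to learn all its bits. If $r<\delta$, guess that each is zero.

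Otherwise put $\Delta=CJ^{7/2}$ for a large constant $C$. Choose $\lceil kh(r)+\Delta\rceil$ uniformly random parities of the list, using public randomness. Treat them in order, according to their conditional laws:

- open the parity if its probability is within $\delta$ of $\frac12$;
- guess it if one value has probability above $1-\delta$;
- otherwise read it, or its complement.

Finally guess the most likely pattern consistent with all the parities. Stop if its conditional probability is below $1-\delta$.

**Lemma 1.** Except with probability $O(N\delta)$, this resolves the list with at most $2\Delta+2$ reads.

*Proof.* There are $O(N)$ guesses, so a wrong one has probability $O(N\delta)$. This settles the case $r<\delta$.

For $r\ge\delta$, the surprisal of the list is a sum of $k$ independent terms in $[0,J]$, each of variance $O(1)$. By Bernstein's inequality it lies within $\Delta/2$ of $kh(r)$, except with probability $\delta^3$.

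By the leftover hash lemma [19], the first $\max(0,\lfloor kh(r)-\Delta\rfloor)$ parities, jointly with their coefficients, are within $\delta^3+2^{-\Delta/4}$ of uniform in total variation. Each therefore has expected conditional bias $O(\delta^3)$. By Markov's inequality all of them are opened, except with probability $O(N\delta^2)$. At most $2\Delta+2$ parities remain.

At most $2^{kh(r)+\Delta/2}$ patterns are at least as likely as a typical one. Each wrong pattern matches all parities with probability at most $2^{-kh(r)-\Delta}$. The most likely consistent pattern is thus wrong with probability $O(\delta^3)$. By Markov's inequality the final guess is allowed, except with probability $O(\delta^2)$. ∎

Resolving reveals the list and nothing else about the batch.

#### 3.1.4 Making triples from the noise

Split the batch into quadruples and resolve their parities. For the even quadruples, resolve the first coordinate, then the second, then the third, each time grouping by the coordinates already known. This takes seven lists and determines these quadruples.

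For an odd quadruple $(u_0,u_1,u_2,u_3)$ put

$$a=u_1+u_3,\qquad b=u_2+u_3,\qquad c=u_3 .$$

The four patterns of weight one give the four values of $(a,b)$, each with $c=ab$. Their complements give the same $(a,b)$ with $c=ab+1$. So $(a,b)$ is uniform and independent of the *defect* $f=c+ab$, which is Bernoulli$(\eta_0)$ with

$$\eta_0=\frac{q^2}{q^2+(1-q)^2}<\frac12 .$$

These noisy triples are improved in levels. Suppose their defects are Bernoulli$(\eta_i)$ with $\eta_i\ge\delta$.

1. If their number is odd, remove one, open its $a$ and $b$, and read its defect.
2. Pair up the rest. In each pair open $d=a+a'$ and $g=b+b'$, which are uniform and independent of $(a,b,f,f')$.
3. As in (1), $f+f'=c+c'+ga+db+dg$ is now a hidden bit. Resolve the list of these bits.
4. Where $f+f'=1$, the bits $a,b,c$ are uniform and independent. Open them, which determines both triples.
5. Where $f+f'=0$, keep $(a,b,c)$. Its partner is a known function of it.

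A kept triple still has $(a,b)$ uniform and independent of its defect. The defect probability becomes

$$\eta_{i+1}=\frac{\eta_i^2}{\eta_i^2+(1-\eta_i)^2}.$$

Once $\eta_i<\delta$, guess that each defect is zero. The survivors are now independent triples, and together with the record they determine the whole batch.

**Lemma 2.** There are $\log J+O(1)$ levels. Except with probability $\delta$, at least $\kappa N/J$ triples survive, for a constant $\kappa>0$.

*Proof.* The log-odds $\log\frac{1-\eta_i}{\eta_i}$ is positive and doubles at each level, which gives the number of levels.

A quadruple is odd with constant probability. At level $i$ a pair leaves a survivor with probability $1-2\eta_i(1-\eta_i)\ge\frac12$. The product of these probabilities is bounded below, because $\sum_i\eta_i<\infty$. The halvings cost a factor $O(J)$.

Each count is binomial given the previous one. Inductively its mean is $\Omega(N/J)$, and by the Chernoff bound it is at least $1-1/J$ times that mean, except with probability $e^{-\Omega(N/J^3)}$. A union bound over the levels finishes the proof. ∎

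#### 3.1.5 Rounds

Round $j$ takes place when batch $j$ is complete. It applies Section 3.1.4 to that batch, paying for its reads with the triples made in round $j-1$.

Round 1 has no triples, so it opens the bits it would have read. Round 2 begins by creating the register from $3J$ digits.

Every round $j\ge2$ ends with two further steps. First, five times over, take an old triple, open $b$ and read $a$. Second, open $a$ and $b$ in all remaining old triples.

### 3.2 Results

**Lemma 3.** Except with negligible probability, the following holds for all $t\le n$. The decoder touches only the last $M$ bits and knows $x_{t-M}$ when $x_t$ arrives. Its number $T_t$ of openings through time $t$ satisfies

$$\Big|T_t-\log\frac1{\Pr(x_1,\dots,x_t)}\Big|=O(M). \tag{3}$$

*Proof.* Wrong guesses and the exceptions in Lemmas 1 and 2 have negligible total probability.

*The stock suffices.* A round resolves $O(\log J)$ lists, so it makes $O(J^{7/2}\log J)$ reads. It consumes $O(J^{9/2}\log^3J)$ triples, whereas the previous round made $\Omega(J^5)$.

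*Old batches become known.* Each appended digit is uniform given the record and the earlier digits, so the digit sequence is uniformly random. It contains $J$ equal consecutive digits with probability at most $2n\delta$. Exclude this event.

Since $|I|<2^{3J+1}$, the interval determines $A=\lfloor R/2^{3J+1}\rfloor$ up to two consecutive values. These give different values of $\lfloor A/2^J\rfloor$ only if the last $J$ digits of $A$ are all equal. Hence all but the last $4J+1$ digits of $R$ are known.

Round $j\ge2$ appends at least $5(J-1)\ge4J+1$ digits. At its end, all digits appended in earlier rounds are therefore known. Every triple consumed in round $j-1$ is a function of those digits and the record. These triples came from batch $j-2$, and they determine it.

So round $j$ involves only batches $j-2$, $j-1$ and $j$, and leaves the first $(j-2)N$ bits known. This proves the first claim.

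*Counting openings.* Fix the public randomness, and let $P$ be the probability of the record at the end of round $j$. The record is a function of the first $jN$ bits and determines the first $(j-2)N$. Thus

$$\Pr(x_1,\dots,x_{jN})\le P\le\Pr(x_1,\dots,x_{(j-2)N}).$$

The record of round 1 has probability at least $q^N$. It contains at most $N$ openings, since they are linearly independent.

Afterwards, each value of $U$ has the conditional probability (2). Every other opening has conditional probability $\frac12(1\pm2\delta)$, and each guess has conditional probability at least $1-\delta$. There are $n\,\mathrm{poly}(J)$ such factors, so the corrections multiply to a number in $[\frac12,2]$.

Hence $\log(1/P)=T_{jN}\pm O(N)$. Each bit has bounded surprisal, and (3) follows. ∎

**Theorem 1.** For every scheme with yield $Y>0$, the protocol has error at most $\varepsilon$, memory $O(\log^6(n/\varepsilon))$, and

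$$\mathbb E K\ge nY-O(\log^6(n/\varepsilon)).$$

For the hashing scheme, with probability at least $1-\varepsilon$ it also satisfies

$$K\ge n-\sum_{i=1}^n\log\frac1{p(e_i)}-O(\log^6(n/\varepsilon)). \tag{4}$$

*Proof.* The queues, the merge nodes and the reserve hold $O(M)$ pairs. For step 1, a constant number of recurrence rounds brings the entropy below 1. Block hashing then gives $S$ pairs from $O(S)$ inputs with error $2^{-\Omega(S)}$ [1, 2].

Consider the ideal flow of units, in which all announcements are correct. After $t$ inputs have entered the tree, define

$$W_t=(\text{pairs delivered by leaves})+(\text{total value of waiting units})-(\text{total surprisal of announced bits}),$$

where a unit has the value of its node.

The queues have fixed length, so the routing depends only on outcomes already obtained. Given those outcomes, the waiting units are independent and have the conditional laws of their nodes. In particular the bits entering a query node are independent and identically distributed, so Lemma 3 applies.

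An arrival adds $Y$ to $W$ and triggers at most one move at each depth of the tree. By the definition of the values, each move changes $W$ by a bounded amount with conditional mean zero. So $W_t-tY$ is a martingale with bounded increments. Azuma's inequality gives

$$\Pr(W_{t+k}-W_t\le-M)\le e^{-\Omega((M+kY)^2/k)}\le e^{-\Omega(M)}.$$

Except with negligible probability, $W$ therefore never falls more than $M$ below an earlier value.

Let $B$ be the number of pairs delivered by leaves minus the number of openings. By Lemma 3, $B=W_t\pm O(M)$ throughout step $t$. Thus $B$ never falls more than $O(M)$ below its running maximum $B_{\max}$. The reserve holds $S-(B_{\max}-B)$ pairs, so it never empties if $S$ is a large enough multiple of $M$.

Outside an event of probability $\varepsilon/n$, the real run follows the ideal flow and all released pairs are perfect. In that case $K=B_{\max}\ge W-O(M)$, where $W$ is the final value. Since $\mathbb EW=(n-O(M))Y$ and $|W|=O(n)$, the bound on $\mathbb EK$ follows.

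For hashing, each finished pair contributes $1+\log p(e_i)$ to $W$. All but $O(M)$ inputs are finished, which gives (4). ∎

Taking $n=\gamma^{-2}$ for small $\gamma$ when $\varepsilon\ge\gamma$, and $n=(\gamma\varepsilon)^{-2}$ in general, gives **yield at least $Y-\gamma$ with $O(\log^6(1/\gamma\varepsilon))$ qubits per party**.

### 3.3 Computational limitations

The only expensive step is the noise guessing of Section 3.1.3. It searches over $2^N$ patterns, which is quasi-polynomial in $n/\varepsilon$. Appendix A replaces it by a recursion without any search.

**Theorem 2.** There is an absolute constant $\nu$ such that, for rational $p$, Theorem 1 holds with the exponent 6 replaced by $\nu$, using $O(n\log^\nu(n/\varepsilon))$ Clifford gates and classical bit operations.

The proof gives a value of $\nu$ above 100, and the constants in Theorem 1 are also large. Both theorems are asymptotic. They do not improve the figures reported in [5] for a few dozen pairs.

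## 4 Comparison of approaches

### 4.1 The hashing protocol and PGRAND

Let $k^*(n,\varepsilon)$ be the logarithm of the largest dimension of a maximally entangled state that can be generated with error $\varepsilon$ from $n$ uses of the depolarizing channel. For fixed $\varepsilon\in(0,1)$ and $0<1-F<0.043$, Mao and Fang [6, Theorem 1.2] prove

$$k^*(n,\varepsilon)=n(1-H)+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\tfrac12\log n+O(1), \tag{5}$$

where $\Phi$ is the normal distribution function. By conditioning on Alice's outcomes, this bounds every one-way protocol with a fixed number of outputs, including PGRAND.

Apply (4) with error $1/n$, together with the Berry–Esseen theorem. With probability at least $1-\varepsilon$, the present protocol delivers as many perfect pairs as the right side of (5), up to $O(\log^6n)$. It stores $O(\log^6n)$ qubits where PGRAND stores $n$. Its average output has no $\sqrt n$ loss at all.

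The next theorem, proved in Appendix B, shows that logarithmic memory and two-way communication are both necessary.

**Theorem 3.**

(a) If the input is mixed, every streaming protocol with yield at least a constant $Y_0>0$ has memory $\Omega(\log(1/\varepsilon))$.

(b) Consider Werner states with $0<1-F<0.043$, and let $n\ge\gamma^{-2}$. Every one-way protocol with yield at least $1-H-\gamma$ and error at most $\gamma$ needs memory $\Omega(1/\gamma)$ on Alice's side. This holds even if Bob keeps all his qubits until the end.

### 4.2 Recurrence protocols

A round of the Oxford protocol [3] is a merge node followed by a local node. Theorem 1 therefore covers any fixed number of such rounds followed by hashing, including fidelities below the hashing threshold $0.8107$.

The protocol of Vollbrecht and Verstraete [4] is also a scheme. It merges two pairs, queries $x_1+x_2$, measures one pair if the result is odd, and queries the remaining labels. With $q=\Pr(x=1)$, its yield is

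$$Y=1-H+\tfrac12q(1-q)\,[H(z\mid x=0)+H(z\mid x=1)].$$

For Werner states this exceeds the hashing yield, and Theorem 1 attains it. The optimal two-way yield of those states is unknown. For mixtures of two Bell states, $1-H$ is optimal among all LOCC protocols [20], so there the true distillable entanglement is reached with polylogarithmic memory.

## 5 One-way version of the protocol

In the one-way setting of PGRAND a quadratic saving is still possible. Here the released pairs carry a Pauli correction that Bob computes at the end and applies in software, an option also noted in [5]. Theorem 3(b) covers such protocols.

Fix $s\in(0,1]$ such that

$$\beta=\frac{1+s}{s}\log\sum_e p(e)^{1/(1+s)}<1 .$$

1. Store the first $m$ pairs.
2. At each later arrival, apply a fresh uniformly random bilocal Clifford operation to the $m+1$ pairs, and remove the first pair.
3. Measure the removed pair in the first and last $\lceil2m/(1-\beta)\rceil$ steps. In between, measure it at evenly spaced steps, so that any $L$ consecutive steps contain $\beta L\pm1$ measurements. Otherwise release it.
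4. Alice sends her outcomes. Bob finds the most likely label sequence $\hat e$ consistent with the syndrome and derives the corrections from it.

**Theorem 4.** This protocol has memory $m+1$ and outputs at least $(1-\beta)n-5m-3$ pairs, with error at most $2n^2\,2^{-2sm}$.

*Proof.* The output count follows from the schedule.

Suppose the correction of the pair released at step $t$ is wrong, and propagate the difference $e+\hat e$ through the circuit. Extend $t$ backwards and forwards to the nearest points where the difference in the memory is zero. If there is no such point before $t$, extend to the start and include the $m$ initial pairs. If there is none after $t$, extend to the last step.

In the resulting stretch, a nonzero difference enters every Clifford operation. Exchanging $e$ and $\hat e$ on the stretch leaves both consistent with the syndrome. So $\hat e$ is at least as likely as $e$ there.

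Let the stretch contain $L$ input labels. The difference must vanish on at least $\beta L+2m-1$ output coordinates, namely the measured bits and the $2m$ bits of the final memory. At a boundary, the additional $2m$ measurements compensate for the initial pairs or for the missing final constraint.

A random Clifford operation maps a nonzero vector to a uniform nonzero vector. A fixed competitor therefore meets these conditions with probability at most $2^{-\beta L-2m+1}$.

Let $G(e)$ count the patterns on the stretch that are at least as likely as $e$. As in [21], the bound $G(e)\le\sum_{e'}(p(e')/p(e))^{1/(1+s)}$ gives $\mathbb E\,G^s\le2^{s\beta L}$. Using $\min(1,u)\le u^s$, the stretch contributes at most $2^{-s(2m-1)}$. There are at most $n^2$ stretches. ∎

Since $\beta=H+O(s)$, choosing $s=\Theta(\gamma)$ and $n=\Theta(m/\gamma)$ gives yield $1-H-\gamma$ with $m=O(\gamma^{-1}\log(1/\gamma\varepsilon))$. This matches Theorem 3(b) up to the logarithm.

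The constants here are small. For $F=0.99$ and $s=1/4$ one has $\beta<0.1661$. With 110 qubits and $n=10^5$, the yield exceeds $0.828$ and the error of the entire output is below $10^{-6}$. A PGRAND block of 110 pairs with that yield has at most $2^{18}$ syndromes, so it misidentifies the error pattern with probability above $0.09$. The saving is in qubits only, since exact decoding on the trellis takes time exponential in $m$.

## 6 Conclusions

The large stored ensembles of hashing are not needed for its yield. Block protocols store on the order of $\gamma^{-2}$ pairs to come within $\gamma$ of it. With one-way communication, about $\gamma^{-1}$ qubits suffice, and for low-noise Werner states they are necessary. With two-way communication, polylogarithmically many suffice, also for the improved two-way yields and with nearly linear decoding time.

The best power of the logarithm, which lies between 1 and 6, remains open. So do versions with practical constants, few communication rounds or noisy gates.

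## A Decoding in nearly linear time

This appendix proves Theorem 2. Resolve a nonempty Bernoulli$(r)$ list by the following recursion, modeled on [16].

1. If $r<\delta$, guess that each bit is zero and return.
2. If the length is odd, read one bit and remove it.
3. Pair up the bits and resolve the parities, which have parameter $r^-=2r(1-r)$.
4. In each odd pair, open the first bit, which is exactly uniform.
5. Resolve the first bits of the even pairs, which have parameter $r^+=r^2/(1-r^-)$.

Put $\ell=\log\frac{1-r}r$, and give a list of length $k$ the potential $k/(\ell+4)$. The two sublists have $\ell^-\ge\max(0,\ell-1)$ and $\ell^+=2\ell$. Their expected total potential is at most that of the parent times

$$\frac12\,\frac{\ell+4}{\ell^-+4}+\frac{1-r^-}2\,\frac{\ell+4}{2\ell+4}.$$

For $\ell\le2$ we have $1-r^-\le\frac{17}{25}$, and this factor is at most $\frac58+\frac{17}{50}$. For $\ell\ge2$ it is at most $\frac35+\frac38$. Both are at most $\lambda=\frac{39}{40}$.

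Fewer than $2^D$ reads occur at recursion depths below $D$. A list at depth $D$ causes at most as many reads as its length, and none unless $\ell\le J$. The expected number of reads is therefore at most $2^D+kJ\lambda^D$.

Choose the least $D$ with $\lambda^D\le J^{-4}$, and put $N_0=4\cdot2^DJ^3$. Let a batch consist of $J^6$ groups of $N_0$ bits, each treated as in Section 3.1.4. Then $N=J^6N_0$ is polynomial in $J$.

A group makes $\Omega(N_0/J)$ triples on average, by Lemma 2. It makes $O(N_0J^{-3}\log J)$ reads on average, which consume $o(N_0/J)$ triples. Its numbers of triples and reads are both at most $N_0$, and depend only on its own bits.

Match the groups of two consecutive batches. The differences between triples made and triples consumed are independent, with mean $\Omega(N_0/J)$ and range $O(N_0J\log^2J)$. By Hoeffding's inequality the surplus is $\Omega(N/J)$, except with probability $e^{-\Omega(J^2/\log^4J)}\le\delta$. So the stock suffices, and the rest of Lemma 3 and Theorem 1 is unchanged.

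For the initial reserve, use a constant number of recurrence rounds and then $O(\log J)$ levels of the concatenated five-qubit code. This gives error $\delta$ from $\mathrm{poly}(J)$ inputs per pair.

Every probability needed arises from $q$ by $O(\log J)$ rational maps of bounded degree, so it has $\mathrm{poly}(J)$ digits. Hidden bits are stored as vectors of length $O(M)$, and an opening takes $O(M)$ gates. Each round thus costs $\mathrm{poly}(J)$ operations. ∎

## B Lower bounds on the memory

**Proof of Theorem 3(a).** The argument is a change of measure in the spirit of [22]. Let $\rho$ be the input state, and let $\sigma$ be the uniform mixture of the Bell states in its support. Then $\sigma$ is separable, and $\sigma/C\le\rho\le C\sigma$ for a constant $C$.

Put $L=\lceil2(m+1)/Y_0\rceil$, and first suppose $n\ge L$. Cut the stream into at most $2n/L$ windows of length at most $L$. Some window releases at least $m+1$ pairs on average. It releases at most $mL$, so the event $E$ that it releases more than $m$ has probability at least $1/(mL)$.

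Replace the inputs of this window by $\sigma$. The memory and these inputs have Schmidt number at most $2^m$, which no branch of an LOCC protocol increases. On $E$, the window's outputs therefore fail the test with probability at least $\frac12$. Changing measure twice gives

$$\varepsilon\ge \frac{C^{-2L}}{2mL}.$$

If $n<L$, use the whole stream and the event $K\ge1$, which gives $\varepsilon\ge C^{-2L}Y_0/2$. In both cases $m=\Omega(\log(1/\varepsilon))$. ∎

**Proof of Theorem 3(b).** Regard the noise as acting on Bob's halves. Refine Alice's operations so that each outcome has one Kraus operator, and let her measure her final memory. Her record $\omega$ is independent of the noise and determines when pairs are released.

Given $\omega$, her outputs and Bob's qubits before the noise are in a pure state $\psi_\omega$. Call $\omega$ *good* if its conditional error is at most $1/8$. By Markov's inequality, $\omega$ is good except with probability $8\gamma$.

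Cut the stream into windows of lengths $L_i\in[L,2L)$, and let $K_i$ count the pairs released in window $i$. A window meets the rest of the process only through Alice's memory at its two ends. So $\psi_\omega$ has Schmidt rank at most $4^m$ between the window's qubits and all the others. Those others can be compressed to $2m$ qubits.

For a good $\omega$, this gives an entanglement generation code. The sender prepares $\psi_\omega$, keeps the $K_i$ outputs, and sends Bob's $L_i$ qubits through the channel. She sends the $2m$ compressed qubits with error at most $1/8$ in $Cm$ further uses, which is possible for a constant $C$ because $H<1$. The receiver decompresses them, applies the missing noise, and runs Bob's decoder.

The error of this code is at most $1/4$. By (5), for large $L$ and a constant $c\in(0,1]$,

$$K_i\le k^*(L_i+Cm,\tfrac14)\le L_i(1-H)+Cm-c\sqrt{L_i}.$$

Sum over the windows, and use $K\le n$ for the other records. This gives

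$$1-H-\gamma\le1-H+\frac{Cm}L-\frac c{\sqrt{2L}}+8\gamma .$$

Take $L=\lfloor c^2/(648\gamma^2)\rfloor\le n$, so that $c/\sqrt{2L}\ge18\gamma$. Then $Cm\ge9\gamma L$, and hence $m=\Omega(1/\gamma)$. ∎
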